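\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\newtheorem{nota}[thm]{Notation}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill{\bf Q.E.D.}\par\medskip}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\epe}{\varepsilon}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cyc}{\sum_{\rm cyc}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fg}{\mathfrak g}
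\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fw}{\mathfrak w}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fK}{\mathfrak K}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fR}{\mathfrak R}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fU}{\mathfrak U}
\newcommand{\cN}{\mathcal N}
\newcommand{\Gl}{G_{\mathfrak l}}

\title{{\bf Classical dynamical $r$-matrices over an arbitrary base and
homogeneous Poisson structures on $G/Q$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a real or complex semisimple group with a quasi-triangular
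Poisson Lie structure whose coupling constant is not zero, and let $Q$ be
any closed subgroup. We determine which homogeneous Poisson structures on
$G/Q$ come from solutions of the Classical Dynamical Yang-Baxter Equation,
with no restriction on the base of the solution. The answer is a condition
on the kernel of one tensor at one point. The Lie algebra of $Q$ can itself
serve as the base if and only if it is reductive in the Lie algebra of $G$.
In the complex case we also find all subalgebras which carry a dynamical
$r$-matrix with non-zero coupling constant, and we describe every such
$r$-matrix near every point of its domain.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec_intro}

The starting point of this paper is a theorem of J.-H. Lu \cite{lu} about a
complex simple group $G$ and a Cartan subgroup $H$. Let
$r_0=\frac{\epe}{2}\Omega+\Lambda$ be a quasi-triangular $r$-matrix with
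coupling constant $\epe\neq0$, and let $\pi_G=\Lambda^R-\Lambda^L$ be the
Poisson Lie structure that it defines on $G$. Lu showed that if
$r=\frac{\epe}{2}\Omega+A$ is a solution over $\fh^*$ of the {\it Classical
Dynamical Yang-Baxter Equation} (CDYBE)
\[
{\rm Alt}(dr)+[r^{12},r^{13}]+[r^{12},r^{23}]+[r^{13},r^{23}]=0
\]
which has zero weight, then each bi-vector field $\Lambda^R-A(\lambda)^L$
descends to a $(G,\pi_G)$-homogeneous Poisson structure on $G/H$. She also
showed that all homogeneous structures on $G/H$ are obtained when $r_0$ has
zero weight.

The CDYBE makes sense over the dual of any subalgebra $\fl\subset\fg$,
called the {\it base}. A solution and a point $\lambda$ of its domain give a
homogeneous Poisson structure on $G/Q$, where the Lie algebra $\fq$ of $Q$
is the coadjoint stabilizer of $\lambda$. One is thus led to ask: {\it which
Poisson homogeneous spaces of $G$ come from the CDYBE?}

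The earlier answers known to us are sufficient conditions, and they concern
the case $\fl=\fq$. Karolinsky and Stolin \cite{ks}, and then Karolinsky,
Muzykin, Stolin and Tarasov \cite{kmst}, used the moduli spaces of Etingof
and Schiffmann \cite{es} to extend Lu's theorem. The result of \cite{kmst}
holds for any $r_0$, provided that $\fq$ has an invariant complement $\fm$
and $\Omega\in(\fq\otimes\fq)\oplus(\fm\otimes\fm)$. The canonical solutions
of Pujol \cite{pujol}, which generalize those of Parmentier and Pujol
\cite{pp}, make the condition on $\Omega$ unnecessary. These results are
valid for arbitrary Lie algebras, but all of them need the invariant
complement.

Our main result, Theorem \ref{thm_main}, is a complete answer for
semisimple $G$ and $\epe\neq0$. Let $\pi$ be a homogeneous Poisson structure
on $M=G/Q$, and let $\Lambda_M$ and $\Omega_M$ be the tensor fields on $M$
induced by $\Lambda$ and $\Omega$. Then $\pi$ comes from a dynamical
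$r$-matrix if and only if, for some $t\in\C$, the kernel of
\[
\pi-\Lambda_M+t\,\Omega_M
\]
at the base point, which is a subspace of $\fg^*\cong\fg$, contains no
non-zero nilpotent element. When this holds, we give an explicit meromorphic
$r$-matrix which produces $\pi$. Moreover, one can take $\fl=\fq$ if and
only if $\fq$ is reductive in $\fg$. For example, all conjugacy classes,
including the unipotent ones, come from the CDYBE, and no flag manifold
does. Example \ref{exam_sl3} is a Poisson homogeneous space which is not
even a quotient of one that comes from the CDYBE.

Two steps in the proof are new. The first is a Jordan decomposition for the
Lagrangian subalgebras of $\fg\oplus\fg$ which satisfy the criterion
(Section \ref{sec_relations}). The second shows that every dynamical
$r$-matrix with $\epe\neq0$ degenerates, along the coadjoint action of its
base, to one at a point with reductive stabilizer (Section
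\ref{sec_limits}). The solutions over a reductive base in Section
\ref{sec_construction} are instances of those of \cite{pujol}; we include a
short verification because we need their values away from the origin.

In Section \ref{sec_karolin}, we relate the criterion to Karolinsky's
classification \cite{ka} of Lagrangian subalgebras.

In Section \ref{sec_bases}, we turn to the $r$-matrices themselves. We show
that $\fl$ is the base of a dynamical $r$-matrix with $\epe\neq0$ if and
only if some coadjoint stabilizer of $\fl$ is a toral subalgebra of $\fg$.
We also find the points of $\fl^*$ near which a solution exists, and we
describe all germs of solutions in terms of explicit ones and formal gauge
transformations. This extends to arbitrary bases the classifications of
Etingof and Varchenko \cite{ev}, Schiffmann \cite{sch}, and Etingof and
Schiffmann \cite{es}.

In Section \ref{sec_real}, we prove the main theorem for real semisimple
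groups.

The assumption $\epe\neq0$ cannot be dropped, since $r=0$ is a solution over
every base. We do not obtain a criterion for $\epe=0$.

\section{The Classical Dynamical Yang-Baxter Equation over an arbitrary base}
\label{sec_cdybe}

Until Section \ref{sec_real}, $G$ is a connected complex semisimple group.
We write $(\,,\,)$ for the Killing form of $\fg$ and $\Omega\in S^2\fg$ for
its inverse. We identify $\fg^*$ with $\fg$, and we identify
$A\in\wedge^2\fg$ with the skew-symmetric operator given by
$(Ax,y)=(A,x\otimes y)$. The words {\it nilpotent} and {\it semisimple}
refer to the adjoint action on $\fg$. A subalgebra is {\it reductive in
$\fg$} if $\fg$ is a semisimple module over it, that is, if it is reductive
and its center consists of semisimple elements. For standard facts on Lie
algebras we refer to \cite{bou}.

\begin{nota}
{\em Let $\fl\subset\fg$ be a subalgebra and $\Gl\subset G$ the connected,
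not necessarily closed, subgroup with Lie algebra $\fl$. For $x\in\fg$, set
$\bar x=(x,\cdot)|_{\fl}\in\fl^*$, and let $\partial_x$ be the derivative on
$\fl^*$ in the direction $\bar x$. We write $z\cdot\lambda$ for the
coadjoint action, so that $z\cdot\bar x=\overline{[z,x]}$, and
$\fl_\lambda$ for the stabilizer of $\lambda$. Throughout, $c=\epe/2$.}
\end{nota}

\begin{dfn}
\label{dfn_r}
{\em \cite{ev} \cite{es} A {\it dynamical $r$-matrix for the pair
$(\fg,\fl)$ with coupling constant $\epe$} is an $\fl$-equivariant
holomorphic solution $r=\frac{\epe}{2}\Omega+A$ of the CDYBE on an open
subset of $\fl^*$, where $A$ takes values in $\wedge^2\fg$. We use the same
name for $A$.}
\end{dfn}

Pairing the CDYBE with $x_1\otimes x_2\otimes x_3$ turns it into $W_A=0$,
where
\begin{equation}
\label{eq_W}
W_A(x_1,x_2,x_3)=\cyc\Big\{((\partial_{x_1}A)x_2,x_3)
+([Ax_1,Ax_2],x_3)\Big\}+c^2([x_1,x_2],x_3).
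\end{equation}

Let $\fd_\epe=\fg+j\fg$ be the Lie algebra $\fg\otimes\C[j]/(j^2-c^2)$, with
the invariant form
\[
\la u+jx,\,v+jy\ra=(u,y)+(v,x).
\]
Set $\Phi_\epe(X_1,X_2,X_3)=\la[X_1,X_2],X_3\ra$. A Lagrangian subspace of
$\fd_\epe$ is a subalgebra if and only if $\Phi_\epe$ vanishes on it. For
$\nu\in\fg$, let $g_\nu=\exp(-\ad j\nu)$, an orthogonal automorphism of
$\fd_\epe$. For $A\in\wedge^2\fg$, we have the isometry
\[
F_A:\ \fd_0\longrightarrow\fd_\epe,\qquad z+jx\longmapsto z+Ax+jx,
\]
which is the identity on $\fg$.

\begin{lem}
\label{lem_identity}
For any $\wedge^2\fg$-valued function $A$ and any $X_i=z_i+jx_i\in\fd_0$,
\begin{equation}
\label{eq_identity}
\begin{split}
\Phi_\epe(F_AX_1,F_AX_2,F_AX_3)={}&\Phi_0(X_1,X_2,X_3)+W_A(x_1,x_2,x_3)\\
&+\cyc\big(([\ad z_1,A]-\partial_{x_1}A)x_2,\,x_3\big).
\end{split}
\end{equation}
\end{lem}

\pf The left hand side is
$\cyc([z_1+Ax_1,z_2+Ax_2],x_3)+c^2([x_1,x_2],x_3)$. Expand it, and use
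$([Ax_3,z_1],x_2)=-(A[z_1,x_2],x_3)$ to collect the terms linear in $A$.
\qed

For $\lambda\in\fl^*$, set
\[
\fK_\lambda=\{z+jx:\ z\in\fl,\ \bar x=z\cdot\lambda\}\subset\fd_0 .
\]
Then $\fK_0=\fl+j\fl^\perp$ and $\fK_{\lambda+\bar\nu}=g_\nu\fK_\lambda$.
Hence $\fK_\lambda$ is a Lagrangian subalgebra of $\fd_0$, and
$\fK_\lambda\cap\fg=\fl_\lambda$. The equivariance of $A$ means that
\begin{equation}
\label{eq_equiv}
\partial_xA(\lambda)=[\ad z,A(\lambda)]\qquad
\mbox{for all } z+jx\in\fK_\lambda .
\end{equation}
So by Lemma \ref{lem_identity}, if $A$ is a dynamical $r$-matrix, then
\[
\fL(A,\lambda):=F_{A(\lambda)}\fK_\lambda
\]
is a Lagrangian subalgebra of $\fd_\epe$, and
$\fL(A,\lambda)\cap\fg=\fl_\lambda$. These subalgebras go back to Liu and Xu
\cite{lx} when $\fl$ is a Cartan subalgebra; for general $\fl$ see
\cite{pp} and \cite{pujol}.

\section{$r$-matrices and homogeneous Poisson structures on $G/Q$}

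\subsection{The main theorem}
\label{sec_main}

Fix a quasi-triangular $r$-matrix $r_0=\frac{\epe}{2}\Omega+\Lambda$, that
is, an element $\Lambda\in\wedge^2\fg$ with $W_\Lambda=0$. Equip $G$ with
$\pi_G=\Lambda^R-\Lambda^L$, where the superscripts denote right and left
invariant fields. Let $Q\subset G$ be a closed complex subgroup with Lie
algebra $\fq$, let $p:G\to M=G/Q$ be the projection, and let $o=p(1)$. Set
$\Lambda_M=p_*\Lambda^R$ and $\Omega_M=p_*\Omega^R$. We identify $T^*_oM$
with $\fq^\perp\subset\fg$.

If $\pi$ is a $(G,\pi_G)$-homogeneous Poisson structure on $M$, then
$\Lambda_M-\pi$ is $G$-invariant. Regard its value at $o$ as a map
$b:\fq^\perp\to\fg/\fq$, and set
\[
\fL_\pi=\{u+jx:\ x\in\fq^\perp,\ u+\fq=bx\}\subset\fd_\epe .
\]
The double of $(G,\pi_G)$ is $\fd_\epe$, with
$\fg^*=\{\Lambda x+jx:x\in\fg\}$. Drinfeld's theorem \cite{dr} therefore
says that $\pi\mapsto\fL_\pi$ is a bijection from the homogeneous Poisson
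structures on $M$ to the $\Ad Q$-stable Lagrangian subalgebras $\fL$ of
$\fd_\epe$ with $\fL\cap\fg=\fq$.

\begin{dfn}
{\em Let $A$ be a dynamical $r$-matrix for $(\fg,\fl)$ with coupling
constant $\epe$. We say that $\pi$ {\it comes from $A$ at the point
$\lambda$} if $\fL_\pi=\fL(A,\lambda)$.}
\end{dfn}

Explicitly, this means that $\fq=\fl_\lambda$ and
\[
\pi=p_*\big(\Lambda^R-(A(\lambda)+\sigma_\lambda)^L\big),
\]
where $\sigma_\lambda\in\wedge^2\fl$ is any lift of the Kirillov-Kostant
bi-vector at $\lambda$, normalized by
$(\sigma_\lambda x)\cdot\lambda=\bar x$ for $x\in\fq^\perp$. When
$\fl=\fq$, the point $\lambda$ is fixed by $\fl$ and we can take
$\sigma_\lambda=0$. This is the construction used in \cite{lu}, \cite{ks}
and \cite{kmst}.

\begin{thm}
\label{thm_main}
Assume that $\epe\neq0$. Let $Q$ be any closed complex subgroup of $G$, and
let $\pi$ be a $(G,\pi_G)$-homogeneous Poisson structure on $M=G/Q$.

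1) The following are equivalent:
\begin{itemize}
\item[(a)] $\pi$ comes from a dynamical $r$-matrix for $(\fg,\fl)$, for some
subalgebra $\fl$ and at some point of $\fl^*$;
\item[(b)] for some $t\in\C$, the kernel of
$(\pi-\Lambda_M+t\,\Omega_M)(o):\fq^\perp\to\fg/\fq$ contains no non-zero
nilpotent element;
\item[(c)] $\pi$ comes from one of the meromorphic $r$-matrices
(\ref{eq_A}) below, over a base $\fl$ which is reductive in $\fg$, at a
nilpotent element of $[\fl,\fl]$.
\end{itemize}

2) $\pi$ comes from a dynamical $r$-matrix for the pair $(\fg,\fq)$ if and
only if $\fq$ is reductive in $\fg$.
\end{thm}

The proof occupies the next three subsections.

\subsection{Lagrangian subalgebras as linear relations}
\label{sec_relations}

In this subsection $\epe\neq0$. The map $u+jx\mapsto(u+cx,u-cx)$ identifies
$\fd_\epe$ with $\fg\oplus\fg$. It takes $\fg$ to the diagonal, the form
$\la\,,\,\ra$ to $1/\epe$ times the difference of the two Killing forms, and
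$g_\nu$ to $(e^{-c\ad\nu},e^{c\ad\nu})$.

Let $\fL$ be a Lagrangian subalgebra, and let $\fq=\fL\cap\fg$. We write
$x\to y$ if $(x,y)\in\fL$. For $t\in\C$, set
\[
N_t=\{x\in\fg:\ tx+jx\in\fL\}=\{x\in\fg:\ (t+c)x\to(t-c)x\}.
\]
When $\fL=\fL_\pi$, this is the kernel in Theorem \ref{thm_main} (b).

\begin{dfn}
{\em We call $\fL$ {\it tame} if some $N_t$ contains no non-zero nilpotent
element.}
\end{dfn}

Tameness is invariant under $G$. It is a Zariski open condition on $\fL$,
because the projectivized nilpotent cone is complete.

\begin{lem}
\label{lem_standard}
Let $\fd$ be a complex semisimple Lie algebra with a non-degenerate
invariant symmetric form, and let $\fc\subset\fd$ be a subalgebra.

1) The ideal $[\fc,\rad\fc]$ consists of nilpotent elements. Every ideal of
$\fc$ which consists of nilpotent elements is orthogonal to $\fc$.

2) If $\fc$ is Lagrangian, it contains the nilpotent parts of its elements.
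\end{lem}

\pf 1) Both $[\fc,\rad\fc]$ and any ideal of nilpotent elements act by zero
on the composition factors of the $\fc$-module $\fd$. The form is a linear
combination of the trace forms of the simple ideals of $\fd$, so 1) follows.

2) The algebraic hull $\fc^a$ of $\fc$ is the sum of a semisimple
subalgebra, which lies in $[\fc^a,\fc^a]=[\fc,\fc]$, a toral subalgebra, and
an ideal $\fu$ of nilpotent elements. Every nilpotent element of $\fc^a$
lies in the sum of the first and the last summands. By 1),
$\fu\subset\fc^\perp=\fc$. Since $\fc^a$ contains the nilpotent parts of its
elements, we are done.
\qed

We now iterate the relation $\to$, as in Kronecker's theory of pencils. For
a subspace $V\subset\fg$, set
\[
\Theta V=\{y:\ x\to y\mbox{ for some }x\in V\},\qquad
\Theta^{-1}V=\{x:\ x\to y\mbox{ for some }y\in V\}.
\]
Both operations take subalgebras to subalgebras. They commute with
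$V\mapsto V^\perp$, since $\fL$ is Lagrangian. For $k$ large, the spaces
\[
\fc_\pm=\Theta^{\pm k}\fg,\qquad \fa_\pm=\Theta^{\pm k}0
\]
do not depend on $k$, and $\fc_\pm^\perp=\fa_\pm\subset\fc_\pm$. Set
\[
\fm=\fc_+\cap\fc_-,\qquad \fs=\fa_+\cap\fa_- .
\]
Call a doubly infinite sequence $\cdots\to x_i\to x_{i+1}\to\cdots$ a
{\it chain}. Then $\fm$ consists of the terms of all chains, and $\fs$
consists of the terms of the chains with finitely many non-zero terms. In
particular $\fq\subset\fm$. By Lemma \ref{lem_standard}, the nilpotent parts
of the terms of a chain form a chain.

\begin{lem}
\label{lem_radical}
We have $\fc_+\cap\fa_-=\fc_-\cap\fa_+=\fm\cap\fm^\perp=\fs$.
\end{lem}

\pf Since $\Theta\fc_+=\fc_+$ and $\Theta\fa_+=\fa_+$, the pairs $x\to y$
with $x\in\fc_+$ define a linear map from a subspace of $\fc_+/\fa_+$ onto
$\fc_+/\fa_+$. For dimension reasons this map is injective. Thus if
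$x\in\fc_+$ and $x\to y\in\fa_+$, then $x\in\fa_+$. By iteration,
$\fc_+\cap\fa_-\subset\fa_+$, which gives $\fc_+\cap\fa_-=\fs$. By symmetry,
$\fc_-\cap\fa_+=\fs$. Finally $\fm^\perp=\fa_++\fa_-$. If $a_\pm\in\fa_\pm$
and $a_++a_-\in\fm$, then $a_\pm\in\fc_\mp$, so $a_\pm\in\fs$.
\qed

\begin{prop}
\label{prop_jordan}
1) If $\fs$ contains a non-zero nilpotent element, then so do
$\fq\cap\fq^\perp$ and all the $N_t$. In particular, $\fL$ is not tame.

2) Otherwise $\fL$ is tame, and $\fL=g_n\fL_0$, where $\fL_0$ is a
Lagrangian subalgebra, $\fl=\fL_0\cap\fg$ is reductive in $\fg$, and $n$ is
a nilpotent element of $[\fl,\fl]\cap\fq\cap\fq^\perp$.
\end{prop}

\pf By Lemma \ref{lem_radical}, $\fs$ is an ideal of $\fm$ on which the
Killing form vanishes. So $\fs$ is solvable, and by Lie's theorem its
nilpotent elements form a subspace $\fs_{\rm nil}$.

1) Take a chain with finitely many non-zero terms through a non-zero element
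of $\fs_{\rm nil}$, and pass to nilpotent parts. We get a non-zero chain
$(x_i)$ in $\fs_{\rm nil}$ with finitely many non-zero terms. Then
$x(\tau)=\sum_i\tau^{-i}x_i$ satisfies $x(\tau)\to\tau x(\tau)$, and it is
non-zero for all but finitely many $\tau$. Consider the set of
$[\alpha:\beta]\in\mathbb P^1$ such that $\alpha x\to\beta x$ for some
non-zero $x\in\fs_{\rm nil}$. It is Zariski closed and infinite, so it is
all of $\mathbb P^1$. Hence $\fs_{\rm nil}$ meets every $N_t$, as well as
$\fq$, non-trivially. Since $\fs\subset\fm^\perp\subset\fq^\perp$, this
proves 1).

2) By Lemmas \ref{lem_standard} and \ref{lem_radical}, every ideal of $\fm$
consisting of nilpotent elements lies in $\fs$, and so is zero. Therefore
$\fm=\fm'\oplus\fz$ with $\fm'$ semisimple and $\fz$ central, and
$\fs\subset\fz$. The nilpotent part of an element of $\fz$ lies in $\fm$ and
commutes with $\fm$, so it spans such an ideal. Thus $\fz$ consists of
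semisimple elements.

Let $\fR=\fL\cap(\fm\oplus\fm)$. Both projections $\fR\to\fm$ are
surjective, and by Lemma \ref{lem_radical} their kernels lie in
$\fs\oplus\fs\subset\fz\oplus\fz$. It follows that $[\fR,\fR]$ is the graph
of an automorphism $\theta$ of $\fm'$. If $(x,y)\in\fR$ and $x\in\fz$, then
$[(x,y),\fR]$ lies in this graph and has first component zero, so
$y\in\fz$. Hence
\begin{equation}
\label{eq_R}
\fR={\rm graph}(\theta)\oplus\big(\fR\cap(\fz\oplus\fz)\big),
\qquad \fq=(\fm')^\theta\oplus\fz_0,
\end{equation}
where $\fz_0=\fq\cap\fz$. Suppose that $t\neq\pm c$ and that
$\tau=(t-c)/(t+c)$ is not an eigenvalue of $\theta$. Each $x\in N_t$ lies on
the chain $(\tau^ix)$, so $x\in\fm$, and then $x\in\fz$ by (\ref{eq_R}).
Thus $\fL$ is tame.

Write the Jordan decomposition of $\theta$ as
$\theta=\theta_se^{\epe\ad n}$, where $n\in\fm'$ is nilpotent and
$\theta_sn=n$. Then $n$ is a central element of $\fq$, so $n\in\fq^\perp$ by
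Lemma \ref{lem_standard}. Set $\fL_0=g_n^{-1}\fL$ and $\fl=\fL_0\cap\fg$.
Since $(n,n)\in\fL$, the relation $\to$ is preserved by $\exp(\C\ad n)$.
Therefore $x\in\fl$ if and only if $x\to e^{\epe\ad n}x$. Such an $x$ lies
on a chain, so (\ref{eq_R}) gives
\[
\fl=(\fm')^{\theta_s}\oplus\fz_0 .
\]
The fixed points of a semisimple automorphism of $\fm'$ form a subalgebra
which is reductive in $\fm'$. Hence $\fl$ is reductive in $\fg$, and its
nilpotent element $n$ lies in $[\fl,\fl]$.
\qed

\begin{cor}
\label{cor_reductive}
The subalgebra $\fq=\fL\cap\fg$ is reductive in $\fg$ if and only if
$\fq\cap\fq^\perp$ contains no non-zero nilpotent element. In this case
$\fL$ is tame.
\end{cor}

\pf If $\fq$ is reductive in $\fg$, the solvable ideal $\fq\cap\fq^\perp$ is
central and so consists of semisimple elements. If $\fq\cap\fq^\perp$ has no
non-zero nilpotent element, then we are in case 2) of Proposition
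\ref{prop_jordan} with $n=0$.
\qed

\subsection{The $r$-matrices $A_{\fL}$}
\label{sec_construction}

In this subsection $\epe$ may be zero. All the functions of $c$ below are
even, and they are read as limits when $c=0$.

Let $\fq=\fq'\oplus\fz$ be reductive in $\fg$, with $\fq'=[\fq,\fq]$ and
center $\fz$. Let $\ft$ be a Cartan subalgebra of the centralizer of $\fq$
in $\fg$. It is abelian, it contains $\fz$, and the Killing form is
non-degenerate on it. Choose a complement $\fz^\vee$ of $\ft\cap\fz^\perp$
in $\ft$, and set $\fq^\vee=\fq'\oplus\fz^\vee$. Then
\[
\fg=\fq^\vee\oplus\fq^\perp=\fq\oplus(\fq^\vee)^\perp,\qquad
[\fq+\fq^\vee,\fq+\fq^\vee]=\fq'\subset\fq\cap\fq^\vee .
\]
We identify $\fq^*$ with $\fq^\vee$. For $\mu\in\fq^\vee$, the operator
$s=\ad\mu$ maps both $\fq^\perp$ and $(\fq^\vee)^\perp$ into their
intersection.

Let $\fL\subset\fd_\epe$ be a Lagrangian subalgebra with $\fL\cap\fg=\fq$.
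Then
\[
\fL=\fq\oplus\fw,\qquad \fw=\{by+jy:\ y\in\fq^\perp\},
\]
for a $\fq$-equivariant map $b:\fq^\perp\to(\fq^\vee)^\perp$. Define
\begin{equation}
\label{eq_A}
A_{\fL}(\mu)=
\begin{cases}
\dfrac1s-c\coth cs & \mbox{on }\fq^\vee,\\[2ex]
\big(\cosh(cs)\,b-c\sinh cs\big)
\big(\cosh cs-c^{-1}\sinh(cs)\,b\big)^{-1} & \mbox{on }\fq^\perp .
\end{cases}
\end{equation}
The function in the first line is odd and holomorphic at $s=0$. So $A_{\fL}$
is an equivariant meromorphic function on $\fq^\vee$. It is regular at $0$,
and hence, by equivariance, at all nilpotent elements of $\fq'$.

Formula (\ref{eq_A}) is the canonical solution of \cite{pujol} for the
complement $(\fq^\vee)^\perp$. Its first line is the Alekseev-Meinrenken
$r$-matrix. We will use their theorem (\cite{am}, and \cite[Theorem 2]{es}):
for a Lie algebra $\mathfrak k$ with a non-degenerate invariant symmetric
form, the function $\mu\mapsto\frac1s-c\coth cs$, where $s=\ad\mu$, is a
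dynamical $r$-matrix for $(\mathfrak k,\mathfrak k)$ with coupling constant
$2c$.

\begin{prop}
\label{prop_construction}
$A_{\fL}$ is a dynamical $r$-matrix for $(\fg,\fq)$ with coupling constant
$\epe$, and $\fL(A_{\fL},\mu)=g_\mu\fL$ wherever both lines of (\ref{eq_A})
are defined.
\end{prop}

\pf Write $A=A_{\fL}$ and $\hat x=Ax+jx$. Since
$g_\mu=e^{-js}=\cosh cs-jc^{-1}\sinh cs$, the second line of (\ref{eq_A})
says that
\begin{equation}
\label{eq_graph}
\{\hat y:\ y\in\fq^\perp\}=g_\mu\fw .
\end{equation}
This space is isotropic. Moreover $A\fq^\vee\subset\fq'$ and
$A\fq^\perp\subset(\fq^\vee)^\perp$. So $A$ is skew-symmetric. We check that
$W_A(x,y,z)=0$ in four cases, keeping in mind that $\partial_y=0$ for
$y\in\fq^\perp$.

{\bf Case 1}: $x,y,z\in\fq^\vee$. If all three lie in $\fq'$, this is the
Alekseev-Meinrenken theorem for $\fq'$. If one lies in $\fz^\vee$, every
term of (\ref{eq_W}) vanishes.

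{\bf Case 2}: $x,y\in\fq^\vee$ and $z\in\fq^\perp$. Every non-trivial term
of (\ref{eq_W}) can be written as the pairing of an element of $\fq'$ with
$z$ or with $Az$, and so it vanishes.

{\bf Case 3}: $x\in\fq^\vee$ and $y,z\in\fq^\perp$. We have
$(\partial_xg_\mu)g_\mu^{-1}=\ad\vartheta$, where
$\vartheta=\frac{e^{-js}-1}{s}x$. By (\ref{eq_graph}),
$\partial_x\hat y-[\vartheta,\hat y]\in g_\mu\fw$. Since
$\partial_x\hat y=(\partial_xA)y$, we get
\[
W_A(x,y,z)=\la\partial_x\hat y,\hat z\ra+\Phi_\epe(\hat x,\hat y,\hat z)
=\Phi_\epe(\vartheta+\hat x,\hat y,\hat z).
\]
But
\[
\vartheta+\hat x=\Big(\frac{e^{-js}}{s}-c\coth cs+j\Big)x
=g_\mu\Big(\frac1s-\frac{c}{\sinh cs}\Big)x\ \in\ g_\mu\fq' .
\]
So all three arguments lie in the Lagrangian subalgebra $g_\mu\fL$, and the
result is zero.

{\bf Case 4}: $x,y,z\in\fq^\perp$. Then
$W_A(x,y,z)=\Phi_\epe(\hat x,\hat y,\hat z)=0$ by (\ref{eq_graph}).

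Finally, $\fL(A,\mu)$ is spanned by $g_\mu\fw$ and the elements
\[
F_A(z+j[z,\mu])=(cs\coth cs-js)z=g_\mu\frac{cs}{\sinh cs}\,z,\qquad z\in\fq .
\]
Thus $\fL(A,\mu)\subset g_\mu\fL$, and the two spaces have the same
dimension.
\qed

\subsection{Taking limits of $r$-matrices}
\label{sec_limits}

From now on $\epe\neq0$. It is convenient to work with Taylor series. Let
$\mathcal P=\prod_k(S^k\fg\otimes\wedge^2\fg)$ be the space of formal power
series $A(\nu)$ on $\fg$ with values in $\wedge^2\fg$, with the topology of
coefficientwise convergence. The group $G$ acts on $\mathcal P$, and the Lie
algebra $\fd_0=\fg\ltimes j\fg$ acts by
\[
((z+jx)\cdot A)(\nu)=[\ad z,A(\nu)]-\partial_{[z,\nu]+x}A(\nu).
\]
We call $A\in\mathcal P$ a {\it formal $r$-matrix at $\lambda\in\fl^*$} if
$W_A=0$ and $\fK_\lambda\cdot A=0$. If $A$ is a dynamical $r$-matrix near
$\lambda$, then by (\ref{eq_equiv}) the Taylor series of
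$\nu\mapsto A(\lambda+\bar\nu)$ is a formal $r$-matrix at $\lambda$. For a
formal $r$-matrix we set $\fL(A,\lambda)=F_{A(0)}\fK_\lambda$. As before,
this is a Lagrangian subalgebra which meets $\fg$ in $\fl_\lambda$.

The next lemma is the place where the CDYBE and the assumption $\epe\neq0$
interact.

\begin{lem}
\label{lem_symmetry}
Let $A\in\mathcal P$ satisfy $W_A=0$, and let
$\fS=\{X\in\fd_0:X\cdot A=0\}$. If $\fS$ contains a Lagrangian subspace
$\fK$ of $\fd_0$, then $[\fS,\fS]\subset\fK$.
\end{lem}

\pf We have $\fS^\perp\subset\fK\subset\fS$. Since $\fS$ is a subalgebra,
$\fS^\perp$ is an ideal of it. It suffices to show that $\fe=\fS/\fS^\perp$
is abelian.

Let $F=F_{A(0)}$ and $\fC=F\fS$, so that $\fC^\perp=F\fS^\perp\subset\fC$.
By (\ref{eq_identity}) at $\nu=0$, the pull-back of $\Phi_\epe$ by $F$
agrees with $\Phi_0$ on $\fS$. Hence
\[
\la[\fC,\fC],\fC^\perp\ra=\la[\fS,\fS],\fS^\perp\ra=0,
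\]
so $\fC$ is a subalgebra of $\fd_\epe$. For the same reason
$F[X,Y]-[FX,FY]\in\fC^\perp$ for $X,Y\in\fS$. Thus $F$ induces a Lie algebra
isomorphism $\fe\cong\fC/\fC^\perp$. Since $\fd_\epe$ is semisimple, Lemma
\ref{lem_standard} gives $[\fC,\rad\fC]\subset\fC^\perp$. So the radical of
$\fe$ is central.

On the other hand, $j\fg$ is a Lagrangian abelian ideal of $\fd_0$. The
image $\mathfrak i$ of $\fS\cap j\fg$ in $\fe$ is therefore an abelian
ideal, and it is Lagrangian for the induced form. It lies in the radical, so
it is central. Then $[\fe,\fe]\subset\mathfrak i^\perp=\mathfrak i$. Hence
$\fe$ is solvable, and being equal to its radical, it is abelian.
\qed

\begin{prop}
\label{prop_limit}
Let $A$ be a formal $r$-matrix at $\lambda\in\fl^*$, and assume that
$\fl_\lambda$ is not reductive in $\fg$. Then there is $h'\in\fl$ such that
the limit
\[
(A',\lambda')=\lim_{\tau\to+\infty}\exp(-\tau h')\cdot(A,\lambda)
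\]
exists, $A'$ is a formal $r$-matrix at $\lambda'$, and
$\dim\fl_{\lambda'}>\dim\fl_\lambda$.
\end{prop}

\pf Let $\fq=\fl_\lambda$. By Corollary \ref{cor_reductive} applied to
$\fL(A,\lambda)$, there is a non-zero nilpotent element
$e\in\fq\cap\fq^\perp$. Complete it to an $\fsl_2$-triple $(e,h,f)$ in
$\fg$. Grade all $\fg$-modules by the eigenvalues of $h$, and set
$\gamma_\tau=\exp(-\tau h)$.

Each Taylor coefficient of $A$ is killed by $e$. So it has only components
of non-negative weight, and its component of weight zero is killed by $e$,
$h$ and $f$. Hence $A^\infty=\lim\gamma_\tau A$ exists and is killed by $e$,
$h$ and $f$. The limit $\fK^\infty=\lim\gamma_\tau\fK_\lambda$ exists in the
Grassmannian. It is the Lagrangian subspace spanned by the lowest weight
components of the elements of $\fK_\lambda$. The equations $W_A=0$ and
$\fK_\lambda\cdot A=0$ are $G$-equivariant, and each of their Taylor
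coefficients involves only finitely many coefficients of $A$. Thus
$W_{A^\infty}=0$ and $\fK^\infty\cdot A^\infty=0$. Since $\fsl_2$ is
perfect, Lemma \ref{lem_symmetry} gives
\[
e,\ h,\ f\ \in\ \fK^\infty .
\]
The subspace $\lim\gamma_\tau\fq$ of $\fK^\infty\cap\fg$ is orthogonal to
$e$, whereas $(e,f)\neq0$. Therefore
\begin{equation}
\label{eq_dim}
\dim(\fK^\infty\cap\fg)>\dim\fq .
\end{equation}

It remains to replace $h$ by an element of $\fl$. Since $h\in\fK^\infty$,
there are $x,y\in\fg_{>0}$ with $h+y+jx\in\fK_\lambda$. That is, $h'=h+y$
lies in $\fl$ and $h'\cdot\lambda=\bar x$. The set $h+\fg_{>0}$ is the orbit
of $h$ under $\exp\fg_{>0}$, so $h'=\Ad_uh$ for some $u\in\exp\fg_{>0}$.
Then
\[
\gamma'_\tau:=\exp(-\tau h')
=u\,(\gamma_\tau u^{-1}\gamma_\tau^{-1})\,\gamma_\tau ,
\]
and the middle factor tends to $1$. Hence $\gamma'_\tau A\to A':=uA^\infty$
and $\gamma'_\tau\fK_\lambda\to u\fK^\infty$. Moreover
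\[
\frac{d}{d\tau}\,\gamma'_\tau\lambda=-\overline{\gamma'_\tau x}
\]
decays exponentially, because $x\in\fg_{>0}=u\fg_{>0}$. So
$\gamma'_\tau\lambda$ has a limit $\lambda'\in\fl^*$. Since
$\gamma'_\tau\fK_\lambda=\fK_{\gamma'_\tau\lambda}$, we have
$\fK_{\lambda'}=u\fK^\infty$. Thus $A'$ is a formal $r$-matrix at
$\lambda'$, and $\dim\fl_{\lambda'}>\dim\fq$ by (\ref{eq_dim}).
\qed

The dimension of the stabilizer cannot grow forever, so we obtain

\begin{cor}
\label{cor_limit}
Let $A$ be a formal $r$-matrix at $\lambda\in\fl^*$. By taking finitely many
successive limits along one-parameter subgroups of $\Gl$, one can pass from
$(A,\lambda)$ to a formal $r$-matrix $A_0$ at a point $\lambda_0$ such that
$\fl_{\lambda_0}$ is reductive in $\fg$. In particular, $\lambda_0$ lies in
the closure of $\Gl\cdot\lambda$, and $\fL(A_0,\lambda_0)$ lies in the
closure of $G\cdot\fL(A,\lambda)$.
\end{cor}

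\noindent
{\bf Proof of Theorem \ref{thm_main}.} Condition (b) says that $\fL_\pi$ is
tame. Assume (a), so that $\fL_\pi=\fL(A,\lambda)$. The subalgebra
$\fL(A_0,\lambda_0)$ of Corollary \ref{cor_limit} is tame by Corollary
\ref{cor_reductive}. Since tameness is open and $G$-invariant, $\fL_\pi$ is
tame. This proves (b).

Assume (b). By Proposition \ref{prop_jordan}, $\fL_\pi=g_n\fL_0$, where
$\fl=\fL_0\cap\fg$ is reductive in $\fg$ and $n\in[\fl,\fl]$ is nilpotent.
By Proposition \ref{prop_construction}, $\fL_\pi=\fL(A_{\fL_0},n)$. This
proves (c). Clearly (c) implies (a).

We now prove 2). If $\fq$ is reductive in $\fg$, then $\pi$ comes from
$A_{\fL_\pi}$ at the point $0$. Conversely, suppose that $\pi$ comes from an
$r$-matrix for $(\fg,\fq)$ at $\lambda$. Then $\lambda$ is fixed by $\fq$,
so $\lambda_0=\lambda$ in Corollary \ref{cor_limit}. Hence
$\fq=\fq_{\lambda_0}$ is reductive in $\fg$.
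\qed

\subsection{Comparison with Karolinsky's classification}
\label{sec_karolin}

Karolinsky \cite{ka} proved that the Lagrangian subalgebras of
$\fg\oplus\fg$ are exactly the subspaces
\[
\{(x,y)\in\fp\oplus\fp':\ \phi(x_{\rm ss})=y_{\rm ss},\
(x_{\rm cen},y_{\rm cen})\in V\}
\]
(see also \cite[Section 2]{el}). Here $\fp$ and $\fp'$ are parabolic
subalgebras, and the subscripts denote the components in the semisimple
parts and the centers of their Levi factors. The map $\phi$ is an
isomorphism of the semisimple parts which preserves the Killing form of
$\fg$, and $V$ is a Lagrangian subspace of the direct sum of the centers.

\begin{prop}
\label{prop_karolin}
1) Every $(G\times G)$-orbit of Lagrangian subalgebras contains tame ones,
and they form a Zariski open dense subset of it.

2) The subalgebras which are reductive in $\fg$ and equal to $\fL\cap\fg$
for some Lagrangian subalgebra $\fL$ are exactly those of the form
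\begin{equation}
\label{eq_list}
[\fv,\fv]^\theta\oplus\fz_0 ,
\end{equation}
where $\fv$ is a Levi subalgebra of $\fg$, $\theta$ is a semisimple
automorphism of $[\fv,\fv]$ preserving the Killing form of $\fg$, and
$\fz_0$ is any subspace of the center of $\fv$.
\end{prop}

\pf 1) Fix opposite Borel subalgebras $\fb_\pm$. After conjugating by
$G\times G$, we may assume that $\fp\supset\fb_+$, that
$\fp'\supset\fb_-$, and that $\phi$ takes positive root vectors to positive
ones and negative root vectors to negative ones. Then
$\Theta^{-1}\fb_+\subset\fb_+$ and $\Theta\fb_-\subset\fb_-$. So
$\fs\subset\fb_+\cap\fb_-$, and $\fL$ is tame by Proposition
\ref{prop_jordan}. The rest follows because tameness is open.

2) Suppose that $\fq=\fL\cap\fg$ is reductive in $\fg$. Then $\fs$ has no
non-zero nilpotent element, and $n=0$ in Proposition \ref{prop_jordan}. So
(\ref{eq_R}) holds with $\theta$ semisimple, and $\theta$ is an isometry
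because $\fL$ is isotropic. The $k$-fold composite of the relation $\fL$ is
again a Lagrangian subalgebra, and for large $k$ its projections are
$\fc_\pm$. By Karolinsky's theorem,
$[\fp_\pm,\fp_\pm]\subset\fc_\pm\subset\fp_\pm$ for some parabolic
subalgebras $\fp_\pm$. Choose a Cartan subalgebra in $\fp_+\cap\fp_-$. A
root vector lying both in $\fp_\mp$ and in the nilradical of $\fp_\pm$ would
lie in $\fc_\mp\cap\fa_\pm=\fs$, which is impossible. Hence $\fp_+$ and
$\fp_-$ are opposite. So $\fv=\fp_+\cap\fp_-$ is a Levi subalgebra and
$[\fv,\fv]\subset\fm\subset\fv$. This shows that $\fq$ has the form
(\ref{eq_list}).

Conversely, given $\fv$, $\theta$ and $\fz_0$, let $\fp$ and $\fp'$ be
opposite parabolic subalgebras with intersection $\fv$. Take $\phi=\theta$
and $V=\fz_0+j(\fz(\fv)\cap\fz_0^\perp)$, where $\fz(\fv)$ is the center of
$\fv$. The resulting $\fL$ meets $\fg$ in (\ref{eq_list}).
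\qed

\begin{exam}
{\em If $\fL$ is the graph of an automorphism $\theta$ of $\fg$, then
$\fs=0$ and $\fq=\fg^\theta$. So the corresponding Poisson structures on
conjugacy classes, and on twisted conjugacy classes, all come from the
CDYBE. If $\theta$ is not semisimple, then $n\neq0$ and $\fq$ is not
reductive in $\fg$. In this case the base has to be larger than $\fq$.}
\end{exam}

\begin{exam}
{\em Let $Q$ be a proper parabolic subgroup. There is no non-zero invariant
bi-vector field on $M=G/Q$, so the only homogeneous structure is
$\pi=\Lambda_M$. For the standard $r_0$ this is the holomorphic Bruhat
Poisson structure. Since $\fq^\perp\subset\fq$, we have $\Omega_M=0$, and
every $N_t$ is the nilradical of $\fq$. So $\pi$ does not come from any
dynamical $r$-matrix.}
\end{exam}

The flag manifolds are nevertheless quotients of the spaces $G/H$ of
\cite{lu}. Our last example shows that one cannot recover all Poisson
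homogeneous spaces by taking quotients.

\begin{exam}
\label{exam_sl3}
{\em Let $G=SL(3,\C)$, and let $E_{ik}$ be the matrix units. Let $\fp$ and
$\fp'$ be the parabolic subalgebras with nilradicals
$\fu={\rm span}\{E_{13},E_{23}\}$ and $\fu'={\rm span}\{E_{21},E_{23}\}$.
Define $\phi$ by $E_{12}\mapsto E_{13}$ and $E_{21}\mapsto E_{31}$, and let
$V$ be spanned by $({\rm diag}(1,1,-2),\,{\rm diag}(-1,2,-1))$. On the
diagonal matrices, the resulting relation $\fL$ is a rotation of order $6$,
and one finds that $\fq=\fL\cap\fg=\C E_{23}$. Since $0\to E_{23}\to0$, the
subalgebra $\fL$ is not tame. Let $Q=\exp\fq$, and define $\pi$ by
$\fL_\pi=\fL$.

Suppose that $Q'\subset Q$, that $\pi'$ is a homogeneous Poisson structure
on $G/Q'$, and that the projection to $(G/Q,\pi)$ is Poisson. If $Q'$ were
discrete, then $\fB=\fL\cap\fL_{\pi'}$ would be a subalgebra with
$\fL=\fq\oplus\fB$. The abelian ideal $\fU=\fu\oplus\fu'$ of $\fL$ contains
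$\fq$. So $\fB\cap\fU$ would be a $3$-dimensional ideal of $\fL=\fB+\fU$.
This is impossible, because $\fU$ is the sum of two $2$-dimensional simple
modules over the graph of $\phi$. Hence $Q'=Q$. Thus $(G/Q,\pi)$ is not an
equivariant Poisson quotient of any homogeneous space which comes from a
dynamical $r$-matrix.}
\end{exam}

\section{Dynamical $r$-matrices over an arbitrary base}
\label{sec_bases}

We keep the assumption $\epe\neq0$, and we let $\fl$ be any subalgebra of
$\fg$. A subalgebra is called {\it toral} if it is abelian and consists of
semisimple elements.

\begin{nota}
\label{nota_C}
{\em Let $\lambda_0\in\fl^*$ be such that $\fq=\fl_{\lambda_0}$ is reductive
in $\fg$. Fix $\fq^\vee$ as in Section \ref{sec_construction}, and let
$\cN\subset\fq^\vee$ be the nilpotent cone of $[\fq,\fq]$. We denote by $C$
the $r$-matrix (\ref{eq_A}) for $(\fg,\fq)$, with coupling constant $0$,
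which is attached to the Lagrangian subalgebra $\fK_{\lambda_0}$ of $\fd_0$.
Thus $C(\mu)$ is zero on $\fq^\vee$ and equals $b(1-(\ad\mu)b)^{-1}$ on
$\fq^\perp$.}
\end{nota}

\begin{thm}
\label{thm_bases}
All $r$-matrices in this statement, except $C$, have coupling constant
$\epe\neq0$.

1) There is a dynamical $r$-matrix for $(\fg,\fl)$ on some non-empty open
set if and only if $\fl_\lambda$ is toral for some $\lambda\in\fl^*$.

2) There is one on a neighborhood of a given point $\lambda$ if and only if
the closure of $\Gl\cdot\lambda$ contains a point whose stabilizer has the
form (\ref{eq_list}). In particular, there is one near $0$ if and only if
$\fl$ has the form (\ref{eq_list}).

3) Let $A$ be a dynamical $r$-matrix for $(\fg,\fl)$ near $\lambda$. After
conjugating by an element of $\Gl$, we have $\lambda=\lambda_0+\bar n$,
where $\fq=\fl_{\lambda_0}$ has the form (\ref{eq_list}) and $n\in\cN$. The
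germ of $A$ at $\lambda$ is determined by equivariance and the formula
\begin{equation}
\label{eq_slice}
A(\lambda_0+\bar\mu)=B(\mu)-C(\mu),\qquad \mu\in\fq^\vee\mbox{ near }n,
\end{equation}
where $B$ is a dynamical $r$-matrix for $(\fg,\fq)$ on a connected
neighborhood of $\cN$. The Taylor series of $B$ at $0$ is gauge equivalent
to that of $A_{\fL}$ for exactly one Lagrangian subalgebra $\fL$ with
$\fL\cap\fg=\fq$.
\end{thm}

Gauge equivalence in 3) is that of \cite{es}, by formal equivariant maps
$\fq^*\to G$ with value $1$ at $0$. The condition in 1) is a form of the
quasi-reductivity studied by Duflo, Khalgui and Torasso \cite{dkt}.

We need three lemmas, for which we keep Notation \ref{nota_C}. The first is
a version of the reduction of the base in \cite[Theorem 3.14]{ev},
\cite{fgp} and \cite{ee}.

Let $\fu$ be a complement of $\fq$ in $\fl$. The map
$(u,\mu)\mapsto\exp(u)\cdot(\lambda_0+\bar\mu)$ is a local biholomorphism
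from $(\fu\times\fq^\vee,0)$ to $(\fl^*,\lambda_0)$. Every $\fq$-equivariant
germ $\varphi$ at $0\in\fq^\vee$, with values in a $\Gl$-module, extends to
an $\fl$-equivariant germ at $\lambda_0$ by the formula
$\exp(u)\cdot\varphi(\mu)$. Indeed, $(g,\mu)\mapsto g\cdot\varphi(\mu)$ is
locally constant on the fibers of the submersion
$(g,\mu)\mapsto g\cdot(\lambda_0+\bar\mu)$, since near $(1,0)$ these fibers
are tangent to the action of $\fq$.

\begin{lem}
\label{lem_change}
Let $\mu\in\fq^\vee$ be a point at which $C$ is defined. Then the slice
$\lambda_0+\overline{\fq^\vee}$ is transversal to the coadjoint orbit at
$\lambda_0+\bar\mu$. If $A$ is an $\fl$-equivariant $\wedge^2\fg$-valued
function near this point and $B$ is defined by (\ref{eq_slice}), then $B$ is
$\fq$-equivariant and $W_B(\mu)=W_A(\lambda_0+\bar\mu)$.
\end{lem}

\pf By (\ref{eq_graph}), we have
\begin{equation}
\label{eq_C}
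Cy+jy\ \in\ g_\mu\fK_{\lambda_0}=\fK_{\lambda_0+\bar\mu}
\qquad\mbox{for all }y\in\fq^\perp .
\end{equation}
So $\overline{\fq^\perp}$ is tangent to the orbit, which proves
transversality. The equivariance of $B$ is clear. Apply (\ref{eq_identity})
to $A$ and $X_i=Cx_i+jx_i$. Since $F_AX_i=Bx_i+jx_i$, and since $C$ solves
the CDYBE with coupling constant $0$, we have
\[
\begin{aligned}
\Phi_\epe(F_AX_1,F_AX_2,F_AX_3)
&=W_B(x_1,x_2,x_3)-\cyc((\partial_{x_1}B)x_2,x_3),\\
\Phi_0(X_1,X_2,X_3)&=-\cyc((\partial_{x_1}C)x_2,x_3).
\end{aligned}
\]
Hence $(W_B-W_A)(x_1,x_2,x_3)=\cyc(D(x_1)x_2,x_3)$, where
\[
D(x)=\partial_x(B-C)+[\ad Cx,A]-\partial_xA .
\]
Here $B-C$ is differentiated on $\fq^*$ and $A$ on $\fl^*$. If
$x\in\fq^\vee$, then $Cx=0$ and $\partial_x(B-C)=\partial_xA$. If
$x\in\fq^\perp$, then $\partial_x(B-C)=0$, and $[\ad Cx,A]=\partial_xA$ by
(\ref{eq_C}) and (\ref{eq_equiv}). So $D=0$.
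\qed

Let $\chi:\fq^\vee\to\C^k$ be the map whose components are homogeneous
generators of the algebra of $\fq$-invariant polynomials on $\fq^\vee$. Then
$\chi^{-1}(0)=\cN$.

\begin{lem}
\label{lem_nilpotent}
Let $Z=\Gl\cdot(\lambda_0+\overline{\cN})$. If $z\in\fl$ and
$\exp(\tau z)\cdot\lambda$ converges to a point of $Z$ as $\tau\to+\infty$,
then $\lambda\in Z$.
\end{lem}

\pf Extend $\chi$ to an $\fl$-invariant map $\tilde\chi$ on a small
neighborhood $O$ of $\lambda_0$, as above. The zeros of $\tilde\chi$ lie in
$Z$. Every element of $\cN$ has arbitrarily small conjugates under the group
of $\fq$. So after conjugating by $\Gl$, we may assume that the limit is a
zero of $\tilde\chi$ in $O$. For large $\tau$ the curve stays in $O$, and
$\tilde\chi$ is constant along it. This constant must be zero, so
$\lambda\in Z$.
\qed

\begin{lem}
\label{lem_kostant}
A $\fq$-equivariant holomorphic germ $B$ at $n\in\cN$, with values in
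$\wedge^2\fg$, is the germ of an equivariant holomorphic map on a connected
neighborhood of $\cN$.
\end{lem}

\pf Let $V_0$ be the sum of the simple $\fq$-submodules of $\wedge^2\fg$ in
which the weight $0$ occurs, and let $m$ be the dimension of its zero weight
space. We regard polynomials on $[\fq,\fq]$ as polynomials on $\fq^\vee$,
and call $\mu$ regular if its component in $[\fq,\fq]$ is regular. We use
two results of Kostant \cite{ko}. First, there are equivariant polynomial
maps $P_1,\dots,P_m:[\fq,\fq]\to V_0$ whose values are linearly independent
at every regular element. Second, $\chi$ is a submersion at every regular
element, so that the kernel of $d\chi$ there is tangent to the orbit.

Let $B$ be defined on a ball around $n$. In the nilradical of a Borel
subalgebra of $[\fq,\fq]$ containing $n$, choose a regular nilpotent element
$e$ in this ball. If $\mu$ is regular semisimple, then $B(\mu)$ is killed by
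the Cartan subalgebra $\fq_\mu$, so it is a linear combination of the
$P_i(\mu)$. By continuity, $B=\sum_i\varphi_iP_i$ near $e$, with holomorphic
$\fq$-invariant functions $\varphi_i$. Hence $\varphi_i=\psi_i\circ\chi$
near $e$, for holomorphic functions $\psi_i$ on a polydisc $\Delta$ around
$0$. The map $\sum_i(\psi_i\circ\chi)P_i$ is holomorphic and equivariant on
$\chi^{-1}(\Delta)$, which is a star-shaped neighborhood of $\cN$. It agrees
with $B$ near $e$. By analytic continuation along the segment from $e$ to
$n$, which lies in $\cN$, it agrees with $B$ near $n$.
\qed

\noindent
{\bf Proof of Theorem \ref{thm_bases}.} We begin with 2). The condition is
necessary by Corollary \ref{cor_limit} and Proposition \ref{prop_karolin}.
Conversely, let $\lambda_0$ be a point in the closure of $\Gl\cdot\lambda$
such that $\fq=\fl_{\lambda_0}$ has the form (\ref{eq_list}). Then
$\fq=\fL\cap\fg$ for a Lagrangian subalgebra $\fL$ of $\fd_\epe$. Extend
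$A_{\fL}-C$ to an equivariant function $A$ near $\lambda_0$. By Lemma
\ref{lem_change}, $W_A$ vanishes on the slice. Since $W_A$ is equivariant,
it vanishes near $\lambda_0$. The domain of $A$ meets $\Gl\cdot\lambda$, so
a conjugate of $A$ is defined near $\lambda$.

For 1), a toral subalgebra has the form (\ref{eq_list}) with $\fv$ a Cartan
subalgebra. So the condition is sufficient by 2). Conversely, if an
$r$-matrix exists, then by 2) some $\fq=\fl_{\lambda_0}$ is reductive in
$\fg$. By Proposition \ref{prop_construction},
\[
\fl_{\lambda_0+\bar\mu}=g_\mu\fK_{\lambda_0}\cap\fg=\fL(C,\mu)\cap\fg=\fq_\mu
\]
for small $\mu\in\fq^\vee$. For generic $\mu$ this is a Cartan subalgebra of
$\fq$, which is toral.

For 3), take $\lambda_0$ as in Corollary \ref{cor_limit}. Applying Lemma
\ref{lem_nilpotent} to the successive limits in reverse order, we get
$\lambda\in Z$. So we may assume that $\lambda=\lambda_0+\bar n$ with
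$n\in\cN$. By Lemma \ref{lem_change}, the slice is transversal to the orbit
at $\lambda$, and (\ref{eq_slice}) defines a dynamical $r$-matrix $B$ near
$n$. By Lemma \ref{lem_kostant} it extends to a connected neighborhood of
$\cN$, and the CDYBE persists by analytic continuation.

Finally we use \cite[Corollary 3.1]{es}: if $\fq$ has an invariant
complement, two formal dynamical $r$-matrices at $0\in\fq^*$ with the same
coupling constant are gauge equivalent if and only if their values at $0$
have the same image in $\wedge^2(\fg/\fq)$. This image is equivalent to the
datum of the Lagrangian subalgebra at $0$. So $B$ is gauge equivalent to
$A_{\fL}$ if and only if $\fL=\fL(B,0)$.
\qed

\begin{rem}
{\em Corollary \ref{cor_limit} applies to formal $r$-matrices. Hence, for
semisimple $\fg$ and $\epe\neq0$, the Etingof-Schiffmann moduli space of
formal dynamical $r$-matrices at $0\in\fl^*$ is now described for every
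$\fl$. It is empty unless $\fl$ has the form (\ref{eq_list}). In that case
it is the set of Lagrangian subalgebras which meet $\fg$ in $\fl$. In
particular it is always finite dimensional, in contrast with Xu's solvable
example in \cite[Remark 2]{es}.}
\end{rem}

\begin{exam}
{\em A non-zero Frobenius subalgebra, such as the Borel subalgebra of
$\fsl(2,\C)$, has a point with trivial stabilizer and is not reductive. So
it carries dynamical $r$-matrices with $\epe\neq0$, but none of them is
regular at $0$. A non-zero subalgebra consisting of nilpotent elements
carries no such $r$-matrix on any open set, because its center lies in every
coadjoint stabilizer.}
\end{exam}

\section{$r$-matrices and homogeneous Poisson structures for real groups}
\label{sec_real}

Let $G_\R$ be a connected real semisimple group whose Lie algebra $\fg_\R$
is a real form of $\fg$. Let $\epe\neq0$ be real or imaginary, and let
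$\Lambda\in\wedge^2\fg_\R$ satisfy $W_\Lambda=0$. Only the real number $c^2$
enters (\ref{eq_W}) and the definition of $\fd_\epe$. So the definitions of
Sections \ref{sec_cdybe} and \ref{sec_main} make sense over $\R$. A
dynamical $r$-matrix is now a smooth equivariant solution of $W_A=0$, with
values in $\wedge^2\fg_\R$, on an open subset of the dual of a real
subalgebra.

\begin{thm}
\label{thm_real}
Theorem \ref{thm_main} holds for $G_\R$ and all of its closed subgroups $Q$,
provided that the kernel in (b) is taken in the complexified cotangent
space.
\end{thm}

\pf The Taylor series of a real dynamical $r$-matrix complexifies to a
formal $r$-matrix. The property of being reductive in the ambient algebra is
not affected by complexification. So the proofs that (a) implies (b), and of
the necessity in 2), are unchanged.

If $\fL$ is real in Section \ref{sec_construction}, we can choose $\fq^\vee$
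real. Then $A_{\fL}$ is real at real points, because (\ref{eq_A}) is given
by power series in $c^2$ and $s$ with real coefficients. This proves the
sufficiency in 2).

To see that (b) implies (c), it remains to show that the element $n$ of
Proposition \ref{prop_jordan} is real when $\fL$ is real; then $\fL_0$ and
$\fl$ are real as well. Let $\kappa$ be the conjugation of $\fg$ with
respect to $\fg_\R$, and write $\bar\epe=\pm\epe$. The conjugation of
$\fd_\epe=\fg\oplus\fg$ with respect to $\fg_\R+j\fg_\R$ is
$(x,y)\mapsto(\kappa x,\kappa y)$ if $\epe$ is real, and
$(x,y)\mapsto(\kappa y,\kappa x)$ if $\epe$ is imaginary. In both cases
$\kappa\fm=\fm$ and $\kappa\theta\kappa=\theta^{\pm1}$, with the same sign
as above. Comparing unipotent parts, we get
$\bar\epe\,\kappa(n)=\pm\epe n$. Hence $\kappa(n)=n$.
\qed

\begin{rem}
{\em For a compact semisimple group $K$, every subalgebra is reductive in
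$\mathfrak k$. So every homogeneous Poisson structure on every $K/Q$ comes
from (\ref{eq_A}) with base $\fq$, and this is true for $\epe=0$ as well.
The case of a maximal torus is the compact version of Lu's theorem in
\cite{lu}. The general compact case also follows from the solutions of
\cite{pp} and \cite{pujol}, since $\fq^\perp$ is an invariant complement.
The obstruction in Theorem \ref{thm_real} appears only for non-compact
groups.}
\end{rem}

\end{document}
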